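# Minimal atoms and the atom posets of Grothendieck categories with a noetherian generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanda proved that a Grothendieck category with a noetherian generator has finitely many minimal atoms. We prove a strictly stronger finiteness property, assuming only that the generator has Krull dimension. We then show that this property and the ascending chain condition characterize the posets that occur as atom spectra of Grothendieck categories with a noetherian generator. The converse rests on a realization theorem: every hereditary noetherian abelian category over an algebraically closed field is the category of finitely generated torsion modules over a simple principal right ideal domain.

## 1. Introduction

### Previous results

Let $\mathcal A$ be a Grothendieck category with a noetherian generator. Kanda [K19] proved that the poset $\operatorname{ASpec}\mathcal A$ has finitely many minimal elements, that every atom lies above one of them, and that they are represented by compressible objects. When products are exact, he later identified the minimal atoms with the minimal molecules [K22]. Even then $\mathcal A$ need not be a module category [K26].

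For modules over a ring with Krull dimension, the finiteness comes from the theory of minimal prime ideals [GR, Be]. Versions of that theory relative to a torsion theory are developed in [AN, AKT].

In the converse direction, every poset is the atom spectrum of some Grothendieck category [K15]. For locally noetherian categories the ascending chain condition (ACC) is necessary, and every *finite* poset occurs [K15], even with enough compressible objects [K20]. These realization theorems do not provide a noetherian generator.

### New results

Consider the following condition on a poset $P$.

> **(M)** There is a finite subset $F\subseteq P$ such that, for every $x\in P$, the set $\{p\in F:p\le x\}$ has a greatest element $\rho(x)$.

Such an $F$ contains all minimal elements of $P$. It also contains every minimal upper bound of any two of its own elements. So (M) implies finiteness of the set obtained from the minimal elements by repeatedly taking minimal upper bounds.

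**Theorem A.** *Let $\mathcal A$ be a Grothendieck category having a generator with Krull dimension, for example a noetherian generator. Then $\operatorname{ASpec}\mathcal A$ satisfies ACC and (M). The set $F$ can be chosen to consist of atoms represented by compressible objects.*

This contains the theorem of [K19], and it is strictly stronger even for noetherian generators. For example, take two minimal elements lying below each member of an infinite antichain. This poset has ACC and satisfies the order-theoretic conclusions of [K19], but it fails (M).

Our main result says that there is no further restriction on the order.

**Theorem B.** *For a poset $P$, the following are equivalent.*

1. *$P\cong\operatorname{ASpec}\mathcal A$ for a Grothendieck category $\mathcal A$ with a noetherian generator.*
2. *$P\cong\operatorname{ASpec}\mathcal A$ for a Grothendieck category $\mathcal A$ having a generator with Krull dimension.*
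3. *$P$ satisfies ACC and (M).*

*In (1), one can arrange that every atom is represented by a compressible object.*

Fix an algebraically closed field $k$. A *noetherian category* will mean an essentially small $k$-linear abelian category whose objects are noetherian. It is *hereditary* if its Yoneda $\operatorname{Ext}^2$ vanishes.

**Theorem C.** *Every hereditary noetherian category is equivalent to the category of finitely generated torsion right modules over a $k$-algebra that is a simple principal right ideal domain.*

**Corollary D.** *A poset is the atom spectrum of a locally noetherian Grothendieck category if and only if it has ACC. It is the atom spectrum of $\operatorname{Mod}\Lambda$ for a simple principal right ideal domain $\Lambda$ if and only if it has ACC and a least element.*

Theorem B and Corollary D classify partial orders. We do not classify all possible topologies on the atom spectrum.

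### Background

We use the following facts from [K12, K15, K19].

A nonzero object $H$ is *monoform* if it has no nonzero subobject in common with $H/L$ for any $L\neq0$. Atoms $\overline H$ are classes of monoform objects under the relation of having a common nonzero subobject. Monoform objects are uniform, and their nonzero subobjects are monoform. A nonzero morphism between representatives of the same atom is a monomorphism.

The support $\operatorname{ASupp}M$ consists of the atoms of monoform subquotients of $M$. The support of an extension is the union of the supports of its ends. If $H$ is monoform and $L\ne0$, then $\overline H\notin\operatorname{ASupp}(H/L)$.

One has $\alpha\le\beta$ if and only if $\beta\in\operatorname{ASupp}H$ for every representative $H$ of $\alpha$. Put $V(\alpha)=\{\beta:\alpha\le\beta\}$. If $H$ is monoform and *compressible*, meaning that it embeds in each of its nonzero subobjects, then $\operatorname{ASupp}H=V(\overline H)$.

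For a noetherian category $\mathcal C$, the category $\operatorname{Ind}\mathcal C$ is a locally noetherian Grothendieck category with the same atom spectrum. A generator of $\mathcal C$ is a noetherian generator of $\operatorname{Ind}\mathcal C$.

## 2. Proof of Theorem A

Let $U$ be a generator with Krull dimension. We use these standard facts [GR, NV]:

- Subquotients of $U$ have finite uniform dimension.
- Every nonzero subquotient of $U$ contains a *critical* object, that is, one whose proper quotients have smaller Krull dimension.
- Critical objects are monoform, and their nonzero subobjects are critical of the same dimension.

Since $U$ is a generator, every atom $\alpha$ has a critical representative, whose dimension $d(\alpha)$ depends only on $\alpha$. If $\alpha<\beta$, then $\beta$ lies in the support of a proper quotient of this representative. Hence $d(\beta)<d(\alpha)$, which proves ACC.

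The rest of the proof adapts classical arguments about prime and semiprime ideals. Call $K\subseteq U$ *invariant* if it is stable under $\operatorname{End}U$, and put $Z(K)=\operatorname{ASupp}(U/K)$. Then $Z(0)=\operatorname{ASpec}\mathcal A$.

**Lemma 2.1.** *Let $K,L$ be invariant and let $\overline H\in Z(K)\cap Z(L)$. Then some nonzero morphism $U\to H$ kills $K+L$. In particular, $Z(K)\cap Z(L)=Z(K+L)$.*

*Proof.* After shrinking $H$, write $H\cong K''/K'\cong L''/L'$, where $K\subseteq K'\subseteq K''\subseteq U$ and $L\subseteq L'\subseteq L''\subseteq U$. Choose $U\to K''\times_HL''$ whose composite to $H$ is nonzero. Its two components are endomorphisms of $U$, so by invariance this composite kills both $K$ and $L$. ∎

**Lemma 2.2.** *Let $H$ be monoform. The subobjects $\ker\mathcal M=\bigcap_{f\in\mathcal M}\ker f$, for $\mathcal M\subseteq\operatorname{Hom}(U,H)$, satisfy ACC.*

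*Proof.* Suppose $K_1\subsetneq K_2\subsetneq\cdots$ are of this form. Choose $f_i:U\to H$ with $f_i(K_i)=0\ne f_i(K_{i+1})$, and put $Y=\bigcap_i\ker f_i$.

The map $(f_1,\dots,f_n)$ identifies $(K_{n+1}+Y)/Y$ with a subobject $N\subseteq H^n$. For $i\le n$, the image of $K_{i+1}$ lies in $H^i\oplus0$ and has nonzero $i$-th projection. Thus $H^n/N$ has a finite filtration by proper quotients of $H$, and so $\overline H\notin\operatorname{ASupp}(H^n/N)$. Consequently $N$ meets each of the $n$ summands of $H^n$ nontrivially. Hence $U/Y$ has uniform dimension at least $n$ for every $n$, a contradiction. ∎

Call an atom $\beta$ *special* if it has a compressible representative and $V(\beta)=Z(L)$ for some invariant $L$.

**Proposition 2.3.** *For invariant $K$, the set $Z(K)$ is a finite union of sets $V(\beta)$ with $\beta$ special.*

*Proof.* Call an invariant $N$ *semiprime* if, for every $X\subseteq U$ with $X\not\subseteq N$, there is $f:U\to X$ with $f(X)\not\subseteq N$. Intersections of semiprime subobjects are semiprime.

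Let $\alpha=\overline H\in Z(K)$. The morphisms $U\to H$ killing $K$ form a right $\operatorname{End}U$-module, which is nonzero by Lemma 2.1. By Lemma 2.2, choose a nonzero submodule $\mathcal M$ with $N_\alpha=\ker\mathcal M$ maximal. Then $N_\alpha$ is invariant, it contains $K$, and $\alpha\in Z(N_\alpha)$.

Moreover, $N_\alpha$ is semiprime. Given $X\not\subseteq N_\alpha$, choose $h\in\mathcal M$ with $h(X)\neq0$. Then $h\circ\operatorname{Hom}(U,X)$ is a nonzero submodule of $\mathcal M$, so its kernel is $N_\alpha$. Hence $hf(X)\ne0$ for some $f:U\to X$, as required.

Thus $N=\bigcap_{\alpha\in Z(K)}N_\alpha$ is semiprime and $Z(N)=Z(K)$. Put $W=U/N$. If $G\subseteq W$ is monoform and $0\ne G'\subseteq G$, semiprimeness gives a morphism $W\to G'$ that is nonzero on $G'$. It is therefore injective on $G$. In particular, $G$ is compressible.

Among morphisms $W\to G_1\oplus\dots\oplus G_n$, where the $G_j$ are monoform subobjects of $W$, choose one whose kernel has least uniform dimension. If the kernel were nonzero, it would contain a monoform $G$. Adding a component $W\to G$ that is injective on $G$ would then lower its uniform dimension. So the kernel is zero, and
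$$Z(K)=\bigcup_jV(\overline{G_j}).$$

It remains to show that $\beta=\overline{G_j}$ is special whenever it is minimal in $Z(K)$. Let $L$ be the intersection of the kernels of all morphisms $U\to G_j$ killing $N$. Then $L$ is invariant and $\beta\in Z(L)\subseteq Z(K)$.

Let $G\subseteq U/L$ be monoform. Every nonzero subobject of $G$ has nonzero image under some morphism $U/L\to G_j$. Therefore $\overline G\le\beta$, and minimality gives $\overline G=\beta$. So some morphism $U/L\to G_j$ is injective on $G$. The uniform dimension argument above now embeds $U/L$ in a finite power of $G_j$. Hence $Z(L)=V(\beta)$. ∎

*End of the proof of Theorem A.* By Proposition 2.3, the set $F_0$ of minimal atoms is finite and consists of special atoms, and every atom lies above one of them. Define
$$F_{n+1}=F_n\cup\bigcup_{p,q\in F_n}\min\bigl(V(p)\cap V(q)\bigr).$$
By Lemma 2.1 and Proposition 2.3, every $F_n$ is a finite set of special atoms. Also, every common upper bound of $p,q\in F_n$ lies above a common upper bound belonging to $F_{n+1}$.

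For $n\ge1$, each element of $F_{n+1}\setminus F_n$ lies strictly above an element of $F_n\setminus F_{n-1}$. By König's lemma and ACC, the sequence stabilizes at a finite set $F$. For every atom $\alpha$, the set $\{p\in F:p\le\alpha\}$ is nonempty, finite and upward directed, so it has a greatest element. ∎

## 3. Embeddings into module categories

A full subcategory of an abelian category is *topologizing* if it is closed under finite direct sums and subquotients. An *embedding* will mean a $k$-linear, exact, fully faithful functor with topologizing essential image. An embedding is injective on atoms, preserves supports, and preserves and reflects the order.

Let $\mathcal B$ be a noetherian category and put $\mathcal G=\operatorname{Ind}(\mathcal B^{\rm op})$. This is a Grothendieck category. Its finitely presented objects form the exact abelian subcategory $\mathcal B^{\rm op}$, which is closed under extensions [KS, §8.6]. We call these objects *finite*. The finite subobjects of a finite object satisfy the descending chain condition (DCC).

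Call an object of $\mathcal G$ *cellular* if it has a continuous well-ordered ascending filtration with finite factors. Cellular objects are closed under direct sums and transfinite extensions.

**Lemma 3.1.**

1. *A morphism from a finite object to a cellular object has finite kernel, finite image and cellular cokernel.*
2. *Suppose $E$ is injective with respect to monomorphisms of finite objects. Then $\operatorname{Ext}^1(Q,E)=0$ for all cellular $Q$.*
3. *If $\mathcal B$ is hereditary, then $\operatorname{Ext}^2(Q,-)=0$ for all cellular $Q$.*

*Proof.* (1) Let $T\to E$ be such a morphism and let $(E_\lambda)$ be the filtration of $E$. We induct on the least $\lambda$ such that $E_\lambda$ contains the image. If $\lambda\ne0$, it is a successor. The kernel $T'$ of $T\to E_\lambda/E_{\lambda-1}$ is finite, and induction applies to $T'\to E_{\lambda-1}$. So the kernel is finite, and hence so is the image.

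For the cokernel we may assume $T\subseteq E$. Each $T\cap E_\lambda=\ker(T\to E/E_\lambda)$ is finite by what we just proved. The induced filtration of $E/T$ therefore has the finite factors $\operatorname{coker}(T\cap E_{\lambda+1}\to E_{\lambda+1}/E_\lambda)$.

(2), (3) Eklof's lemma says that the class of $Q$ with $\operatorname{Ext}^1(Q,N)=0$ is closed under transfinite extensions [SŠ]. By this and dimension shifting, we may assume that $Q$ is finite. For any epimorphism $B\to Q$, there is a morphism $B'\to B$ with $B'$ finite such that $B'\to Q$ is epic. Hence every extension of $Q$ is a pushout of an extension of finite objects. This gives (2). Applying the observation twice shows that every 2-extension of $Q$ is equivalent to a pushout of a 2-extension of finite objects. This gives (3). ∎

Let $E$ be cellular and let $S\subseteq\operatorname{End}E$ be a subalgebra. Call $(E,S)$ *dense* if every finite object embeds in $E$, and every morphism from a finite subobject of $E$ to $E$ is the restriction of an element of $S$. The next lemma is a form of the Freyd–Mitchell embedding.

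**Lemma 3.2.** *Dense pairs exist. For any dense pair, $h=\operatorname{Hom}_{\mathcal G}(-,E)$ is an embedding of $\mathcal B$ into left $S$-modules, and all the modules $h(T)$ are cyclic.*

*Proof.* Start with the direct sum of representatives of all finite objects. Form the simultaneous pushout along all diagrams consisting of a monomorphism $T\to T'$ of finite objects and a morphism from $T$ to the current object. Repeat this $\omega$ times. The union $E$ is cellular and satisfies the hypothesis of Lemma 3.1(2). Thus $\operatorname{Ext}^1(E/T,E)=0$ for finite $T\subseteq E$, and $(E,\operatorname{End}E)$ is dense.

For any dense pair, $h(T)$ is generated by any monomorphism $T\to E$. It follows that $h$ is exact and faithful.

Let $N\subseteq h(T)$ be a submodule. By DCC, the subobject $T'=\bigcap_{f\in N}\ker f$ equals $\bigcap_{i=1}^n\ker f_i$ for some $f_i\in N$. Any morphism $T/T'\to E$ extends to $\bigoplus_if_i(T)$, so by density it has the form $\sum s_if_i$ with $s_i\in S$. Hence $N=h(T/T')$.

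So every submodule comes from a subobject in $\mathcal B$. Applying this to graphs of homomorphisms shows that $h$ is full. ∎

## 4. Proof of Theorem C

We construct a dense action of a free algebra in which every full matrix acts as an epimorphism with finite kernel. We then close this algebra under division.

### 4.1. Full matrices

Let $R=k\langle X\rangle$ be the free algebra on a set $X$. An $n\times n$ matrix is *full* if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. A full noninvertible matrix is *irreducible* if it is not a product of two noninvertible square matrices. We use the following results of Cohn [C, §§2.4, 2.5, 3.2, 7.5].

- Submodules of free $R$-modules are free.
- $R$ embeds in a division ring $D$ such that a square matrix over $R$ is full exactly when it is invertible over $D$.
- The right modules $C(A)=R^n/AR^n$ with $A$ full form a full exact abelian subcategory in which every object has finite length. Its simple objects are the $C(A)$ with $A$ irreducible. Every full noninvertible matrix is a product of irreducible ones.

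An *$R$-object* is an object $E\in\mathcal G$ with a $k$-algebra map $R\to\operatorname{End}E$. For a right $R$-module $C$, the objects $C\otimes_RE$ and $\operatorname{Tor}^R_1(C,E)$ are defined using a free resolution of $C$. We sometimes describe morphisms between tensor products by formulas with elements. For a full matrix $A$, put
$$K_A(E)=\ker(A:E^n\to E^n)=\operatorname{Tor}_1^R(C(A),E),\qquad Q_A(E)=E^n/AE^n=C(A)\otimes_RE.$$
Call $E$ *good* if it is cellular and, for all full $A$, the object $K_A(E)$ is finite and $Q_A(E)=0$.

### 4.2. Adjoining variables

Let $R'=k\langle X\sqcup Y\rangle$, with division ring $D'$. Since $R$ is a retract of $R'$, a matrix over $R$ is full over $R$ exactly when it is full over $R'$. Grade $R'$ by degree in $Y$, so that $R'_0=R$ and $R'_{n+1}=\bigoplus_yR'_ny\otimes_kR$.

Let $E$ be an $R$-object, with subobjects $T_y\subseteq E$ and morphisms $\varphi_y:T_y\to E$ for $y\in Y$. Its *free extension* is the $R'$-object $M=\operatorname{coker}d$, where
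$$d:\bigoplus_yR'\otimes_kT_y\longrightarrow R'\otimes_RE,\qquad r\otimes t\mapsto ry\otimes t-r\otimes\varphi_y(t).$$
The leading part of $d$ is the inclusion $\bigoplus_yR'_ny\otimes_kT_y\subseteq\bigoplus_yR'_ny\otimes_kE$. So $d$ is a monomorphism, and $M$ has an exhaustive filtration by $R$-subobjects with
$$M_0=E,\qquad M_{n+1}/M_n\cong\bigoplus_yR'_ny\otimes_k(E/T_y).\tag{1}$$
The same construction and computation apply to ordinary left or right modules.

**Lemma 4.1.** *Every finitely presented right $R'$-module $C$ is the free extension of a finitely presented $R$-module $C_0$ along subspaces $V_y\subseteq C_0$ with $\sum_y\dim V_y<\infty$. The same holds for left modules.*

*Proof.* We use Higman's linearization trick. By adding generators for the initial segments of the monomials in the relations, we may assume that each relation is either $R$-linear or of the form $cy=c'$. Thus $C$ is the quotient of some $C_0\otimes_RR'$ by relations $a_y(v)y=b_y(v)$, where $a_y,b_y:V_y\to C_0$ are linear maps and $\sum\dim V_y<\infty$.

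Choose such a presentation with this sum minimal. If $a_y(v)=0$ for some $v\ne0$, we could replace $C_0$ by $C_0/b_y(v)R$ and $V_y$ by $V_y/kv$. So every $a_y$ is injective. ∎

**Lemma 4.2.** *Suppose that $E$ is good and that all $T_y$ are finite. Let $M$ be the free extension.*

1. *$M/E$ is cellular, $y|_{T_y}=\varphi_y$, and $\ker(y|_M)=\ker\varphi_y$. For $A$ full over $R$, we have $K_A(M)=K_A(E)$.*
2. *For $A$ full over $R'$, the object $K_A(M)$ is finite and $Q_A(M)$ is cellular.*

*Proof.* (1) Cellularity follows from formula (1) and Lemma 3.1, and $y|_{T_y}=\varphi_y$ by construction. By formula (1), $y$ maps $M_n/M_{n-1}$ injectively to $M_{n+1}/M_n$ for $n\ge1$, while $y:E\to M_1/E$ has kernel $T_y$. This determines $\ker(y|_M)$.

Each $R'_n$ is a free left $R$-module. So a full matrix over $R$ acts injectively on the factors $M_{n+1}/M_n$, and hence on $M/E$.

(2) Present $C=C(A)$ as in Lemma 4.1, with its filtration $(C_n)$. Put $C^y_{-1}=V_y$ and $C^y_n=C_n$ for $n\ge0$. The right-handed form of formula (1) gives, for $n\geq0$, isomorphisms
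$$\bigoplus_y(C_n^y/C_{n-1}^y)\otimes_kR\xrightarrow{\ \sim\ }C_{n+1}/C_n,\qquad c\otimes r\mapsto cyr.\tag{2}$$
In particular, the filtration splits over $R$, and $C$ is the direct sum of $C_0$ and a free $R$-module.

Choose a resolution $0\to R^m\xrightarrow{B}R^l\to C_0\to0$. The kernel of $C_0\otimes_RR'\to C$ is free, and $\operatorname{Tor}_1^{R'}(C,D')=0$. Hence $\operatorname{Tor}_1^{R'}(C_0\otimes_RR',D')=0$, so $B$ has rank $m$ over $D'$. After permuting rows, $B=\binom{B_1}{B_2}$ with $B_1$ full over $R$.

Since $B_1$ acts epimorphically on $E^m$, the objects $\operatorname{Tor}^R_1(C_0,E)$ and $C_0\otimes_RE$ are the kernel and cokernel of
$$B_2:K_{B_1}(E)\to E^{l-m}.$$
By Lemma 3.1, the first is finite and the second is cellular.

Tensoring the defining sequence of $M$ with $C$ gives the exact sequence
$$0\to\operatorname{Tor}_1^R(C_0,E)\to K_A(M)\to\bigoplus_yC\otimes_kT_y\xrightarrow{d_C}C\otimes_RE\to Q_A(M)\to0.$$
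For $n\ge0$, filter the source of $d_C$ by $\bigoplus_yC^y_{n-1}\otimes_kT_y$ and its target by $C_n\otimes_RE$. By formula (2), the map on the $n$-th factor for $n\ge1$ is a direct sum of inclusions $T_y\subseteq E$. It is therefore monic with cellular cokernel. On the zeroth factor, it maps the finite object $\bigoplus_yV_y\otimes_kT_y$ to the cellular object $C_0\otimes_RE$.

The snake lemma and exactness of direct limits now show that $\ker d_C$ is finite and $\operatorname{coker}d_C$ is cellular. The assertion follows. ∎

Write $L(A)=R^{1\times n}/R^{1\times n}A$, and let $e_A\in L(A)^n$ be the column of its standard generators.

**Lemma 4.3.** *Let $A$ and $B$ be irreducible over $R$.*

1. *$A$ remains irreducible over $R'$.*
2. *$K_A(L(B))=0$ if $C(A)\not\cong C(B)$, and $K_A(L(A))=ke_A\ne0$.*

*Proof.* (1) Setting $Y=0$ shows that $A$ is not invertible over $R'$. Suppose $A=A_1A_2$ with square factors over $R'$. Substituting $y\mapsto ty$ for a central variable $t$ gives $A=A_1(t)A_2(t)$.

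One of the matrices $A_i(0)$ is invertible, say $A_1(0)$; the other case is symmetric. Then $A_1(t)$ is invertible over $R'[[t]]$. Over $D'[[t]]$ its inverse is the polynomial $A_2(t)A^{-1}$. So the inverse has entries in $R'[t]$, and setting $t=1$ shows that $A_1$ is invertible.

(2) Computing Tor from either side gives
$$K_A(L(B))=\operatorname{Tor}_1^R(C(A),L(B))\cong\operatorname{Hom}_R(C(B),C(A)).$$
By Schur's lemma, this is zero in the first case, and it is a division algebra when $B=A$.

It is also finite-dimensional. To see this, apply Lemmas 4.1 and 4.2(2) to $L(A)$, with $\mathcal G=\operatorname{Mod}k$ and with $k\subseteq R$ in place of $R\subseteq R'$. Since $k$ is algebraically closed, the dimension is one. Finally, $Ae_A=0$, and $e_A\ne0$ because $A$ is not invertible. ∎

### 4.3. Making full matrices surjective

From now until the end of §4.4, assume that $\mathcal B$ is hereditary.

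**Lemma 4.4.** *Let $M$ be a cellular $R$-object such that $K_A(M)$ is finite and $Q_A(M)$ is cellular for all irreducible $A$. Then $M$ is contained in a good $R$-object $E$ such that $E/M$ is cellular and $K_A(E)=K_A(M)$ for all irreducible $A$.*

*Proof.* Fix an irreducible $n\times n$ matrix $A$ and put $Q=Q_A(M)$. Since $\operatorname{Ext}^2(Q,K_A(M))=0$, the extension
$$0\to K_A(M)\to M^n\to AM^n\to0$$
is pulled back from an extension of $M^n$. So there are an object $W\supseteq M^n$ and an epimorphism $\pi:W\to M^n$ that restricts to $A$ on $M^n$ and induces $W/M^n\cong Q$.

Put $P=R^{1\times n}$. For an $R$-object $N$, the $R$-morphisms $P\otimes_kZ\to N$ correspond to the morphisms $Z\to N^n$. The pushout $N$ of $P\otimes_kW\leftarrow P\otimes_kM^n\to M$ fits into an exact sequence
$$0\to M\to N\to P\otimes_kQ\to0.$$
It comes with a morphism $w:W\to N^n$ extending the inclusion of $M^n$.

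The morphism $Aw-\pi$ kills $M^n$, so it induces $\theta:P\otimes_kQ\to N$. The composite of $\theta$ with $N\to P\otimes_kQ$ is right multiplication by $A$ on $P$, which is monic. Thus $M_A=\operatorname{coker}\theta$ fits into
$$0\to M\to M_A\to L(A)\otimes_kQ\to0.$$
In $M_A$ we have $Aw=\pi$, and $w$ induces $q\mapsto e_A\otimes q$ on the quotients. Hence the connecting morphism
$$K_A(L(A)\otimes_kQ)=ke_A\otimes_kQ\longrightarrow Q_A(M)$$
is an isomorphism.

The functors $K_A$ and $Q_A$ depend only on the isomorphism class of $C(A)$. Choose one irreducible matrix $B$ for each class, and let $M^+$ be the sum of the $M_B$ amalgamated over $M$. Then
$$M^+/M=\bigoplus_BL(B)\otimes_kQ_B(M),$$
which is cellular. By Lemma 4.3(2), each connecting morphism $K_A(M^+/M)\to Q_A(M)$ is an isomorphism. The snake lemma gives three conclusions:

- $K_A(M^+)=K_A(M)$.
- The morphism $Q_A(M)\to Q_A(M^+)$ is zero.
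- $Q_A(M^+)\cong\bigoplus_BQ_A(L(B))\otimes_kQ_B(M)$ is cellular.

We may therefore iterate. Let $E$ be the union of $M\subseteq M^+\subseteq M^{++}\subseteq\cdots$. Every irreducible $A$ acts epimorphically on $E$, with kernel $K_A(M)$. Products of irreducible matrices then also act epimorphically with finite kernel, so $E$ is good. ∎

**Proposition 4.5.** *There are a free algebra $R$ and a good $R$-object $E$ such that $E$ and the image of $R$ form a dense pair, and every finite subobject of $E$ is the kernel of an element of $R$.*

*Proof.* Start with $R^{(0)}=k$, and let $E^{(0)}$ be the direct sum of representatives of all finite objects. This is a good $R^{(0)}$-object.

Given a good $R^{(i)}$-object $E^{(i)}$, adjoin one variable for each pair $(T,\varphi)$, where $T\subseteq E^{(i)}$ is finite and $\varphi:T\to E^{(i)}$. This defines $R^{(i+1)}$. Lemmas 4.2 and 4.4 give a good $R^{(i+1)}$-object $E^{(i+1)}\supseteq E^{(i)}$ with cellular quotient.

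Let $R$ and $E$ be the unions. Then $E$ is cellular. Density holds because a morphism from a finite object to $E$ factors through some $E^{(i)}$.

By Lemmas 4.2(1), 4.3(1) and 4.4, an irreducible matrix over $R^{(i)}$ acts epimorphically, with the same finite kernel, at every stage $j\ge i$. Every full matrix over $R$ is full over some $R^{(i)}$, so $E$ is good.

Finally, the variable attached to $(T,0)$ has kernel $T$ on the free extension. It is an irreducible $1\times1$ matrix, so its kernel on $E$ is still $T$. ∎

### 4.4. Closing under division

If $\mathcal B=0$, the ring $k$ proves Theorem C. Otherwise take $R$ and $E\neq0$ from Proposition 4.5. Nonzero elements of $R$ act epimorphically, so $R\subseteq\operatorname{End}E$.

We use the block matrix calculus of Cohn and Malcolmson (see [C, Chapter 7]). Let $\Lambda$ be the set of endomorphisms $f$ of $E$ that can be written as
$$f=gv\quad\text{with}\quad gA=u.$$
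Here $g$ is a row over $\operatorname{End}E$, while $A$ is a full matrix, $u$ is a row and $v$ is a column, all three over $R$.

*Step 1: $\Lambda$ is a subalgebra containing $R$.* It clearly contains $R$, and block diagonal matrices show that it is closed under sums. For products, use
$$(g,\ fg')\begin{pmatrix}A&-vu'\\0&A'\end{pmatrix}=(u,0),\qquad ff'=(g,\ fg')\binom0{v'}.$$

*Step 2: every nonzero $f\in\Lambda$ is epic with finite kernel.* Consider
$$N=\begin{pmatrix}A&v\\u&0\end{pmatrix}=\begin{pmatrix}1&0\\g&1\end{pmatrix}\begin{pmatrix}A&v\\0&-f\end{pmatrix}.$$
Suppose $N$ is not full. Then $N=\binom{P_1}{P_2}(Q_1\ Q_2)$ over $R$, with $P_1,Q_1$ square of the same size as $A$. Since $A=P_1Q_1$, the matrix $Q_1$ is full and so acts epimorphically. From $gP_1Q_1=u=P_2Q_1$ we get $gP_1=P_2$. Hence $f=gP_1Q_2=P_2Q_2=0$, a contradiction.

So $N$ is full. The displayed factorization shows that $f$ is epic and gives an exact sequence $0\to K_A(E)\to K_N(E)\to\ker f\to0$.

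*Step 3: if $f\ne0$ and $f'\in\Lambda$ kills $\ker f$, then $f'\in\Lambda f$.* By Step 2, $f'=sf$ for some $s\in\operatorname{End}E$. We have
$$(g',\ sg,\ -s)\begin{pmatrix}A'&0&-v'\\0&A&v\\0&u&0\end{pmatrix}=(u',0,0).$$
The matrix is block triangular with full diagonal blocks $A'$ and $N$, so it is full. Thus $s\in\Lambda$.

*Step 4: conclusion.* By Step 2, $\Lambda$ is a domain. The pair $(E,\Lambda)$ is dense, so $h=\operatorname{Hom}(-,E)$ embeds $\mathcal B$ into left $\Lambda$-modules. By Step 3, $\Lambda/\Lambda f\cong h(\ker f)$ for $f\ne0$.

Let $I$ be a left ideal containing some $f\neq0$. By Lemma 3.2, $I/\Lambda f=h((\ker f)/T)$ for a finite $T\subseteq\ker f$. Thus $I$ is the annihilator of $T$. Choose $y\in R$ with kernel $T$. It is nonzero, since it can be taken to be a variable, and $I=\Lambda y$ by Step 3. So $\Lambda$ is a principal left ideal domain.

Each $h(T)$ is isomorphic to some $\Lambda/\Lambda y$ with $y\ne0$, so it is torsion. Conversely, every finitely generated torsion module is a quotient of a finite sum of modules $\Lambda/\Lambda f$ with $f\neq0$. It therefore lies in the essential image of $h$.

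Finally, let $I\ne0$ be a two-sided ideal. The torsion module $(\Lambda/I)^{\oplus 2}$ is cyclic by Lemma 3.2, so it is a quotient of the noetherian module $\Lambda/I$. This forces $I=\Lambda$. Hence $\Lambda$ is simple, and $\Lambda^{\rm op}$ proves Theorem C. ∎

**Corollary 4.6.** *Every noetherian category $\mathcal B$ embeds in the category of finitely generated torsion modules over a simple principal right ideal domain $\Lambda$, in such a way that*
$$\operatorname{ASpec}(\operatorname{mod}\Lambda)=\operatorname{ASupp}\Lambda=\{\overline\Lambda\}\sqcup\operatorname{ASpec}\mathcal B.$$
*The module $\Lambda_\Lambda$ is monoform and compressible.*

*Proof.* Embed $\mathcal B$ in a module category by Lemma 3.2. By restricting scalars along a surjection, we may assume that the algebra is free.

The modules with a finite filtration by objects of $\mathcal B$ form a Serre subcategory $\widetilde{\mathcal B}$. It is noetherian and has the same atoms as $\mathcal B$. Its $\operatorname{Ext}^1$ is computed over the free algebra and is therefore right exact, so $\widetilde{\mathcal B}$ is hereditary.

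Apply Theorem C to $\widetilde{\mathcal B}$. The module $\Lambda$ is torsion-free, its proper quotients are torsion, and its nonzero submodules are isomorphic to it. The assertions follow. ∎

## 5. Realizing posets with ACC

The join $\bigvee_i\mathcal W_i$ of topologizing subcategories consists of the subquotients of finite direct sums of their objects. We need the modular law, which is familiar for hereditary pretorsion classes.

**Lemma 5.1.** *If $\mathcal U,\mathcal V,\mathcal W$ are topologizing and $\mathcal U\subseteq\mathcal V$, then $\mathcal V\cap(\mathcal U\vee\mathcal W)=\mathcal U\vee(\mathcal V\cap\mathcal W)$.*

*Proof.* An object of the left side has the form $N/K\in\mathcal V$, where $N/N_1\in\mathcal U$, $N/N_2\in\mathcal W$ and $N_1\cap N_2=0$. Put $L=K\cap N_1$. Then $N/L\in\mathcal V$, so $N/(L+N_2)\in\mathcal V\cap\mathcal W$. Since $N_1\cap(L+N_2)=L$, the object $N/L$ lies in the right side, and so does its quotient $N/K$. The other inclusion is clear. ∎

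**Lemma 5.2 (amalgamation).** *Let $\mathcal C_0$ be embedded in noetherian categories $\mathcal C_1$ and $\mathcal C_2$. Then both embed, compatibly on $\mathcal C_0$, in a noetherian category $\mathcal C$ with $\mathcal C=\mathcal C_1\vee\mathcal C_2$ and $\mathcal C_1\cap\mathcal C_2=\mathcal C_0$.*

*Proof.* For $M\in\operatorname{Ind}\mathcal C_i$, let $tM$ be its largest subobject lying in $\operatorname{Ind}\mathcal C_0$. Choose an injective object $J_0$ of $\operatorname{Ind}\mathcal C_0$ in which every object of $\mathcal C_0$ embeds. For $i=1,2$, let $J_i$ be the injective hull in $\operatorname{Ind}\mathcal C_i$ of the direct sum of $J_0$ and representatives of all $M\in\mathcal C_i$ with $tM=0$.

Then $tJ_i$ is an essential extension of $J_0$ in $\operatorname{Ind}\mathcal C_0$, so $tJ_i=J_0$. Every $M\in\mathcal C_i$ has an essential subobject $tM\oplus N$ with $tN=0$, and hence embeds in $J_i$.

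Put $S_i=\operatorname{End}J_i$. The restriction maps $S_i\to S_0$ are surjective. Let
$$S=S_1\times_{S_0}S_2,\qquad I_i=\ker(S\to S_i).$$
The functors $h_i=\operatorname{Hom}(-,J_i)$ from $\mathcal C_i^{\rm op}$ to left $S$-modules are exact and faithful, have cyclic values, and agree on $\mathcal C_0$.

By injectivity, elements $f_1,\dots,f_n\in h_i(M)$ generate $h_i(M/\bigcap_j\ker f_j)$. So the finitely generated submodules of $h_i(M)$ are exactly the modules $h_i(M/N)$. Applying this to graphs shows that $h_i$ is full. Let $\mathcal V_i$ be its essential image.

For $M\subseteq J_1$ we have $M\cap J_0=tM$, so injectivity gives
$$I_2h_1(M)=h_1(M/tM),\qquad h_1(M)/I_2h_1(M)=h_0(tM).\tag{3}$$
The symmetric formulas also hold. In particular, $\mathcal V_1\cap\mathcal V_2=\mathcal V_0$.

Let $X\subseteq X_1\oplus X_2$ be finitely generated, with $X_i\in\mathcal V_i$. We prove two claims.

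*(a) $X\cap X_1$ is finitely generated.* We may assume that $X$ projects onto both factors. Then $X$ contains $I_2X_1\oplus I_1X_2$, which is finitely generated by (3). After factoring it out, we are in the case $X_1,X_2\in\mathcal V_0$. There $X\cap X_1$ is the kernel of a morphism in $\mathcal V_0$, so it is finitely generated.

*(b) Every homomorphism $X\to Y_1\oplus Y_2$ with $Y_i\in\mathcal V_i$ has finitely generated kernel.* Taking kernels one component at a time, and using symmetry, it suffices to treat $g:X\to Y_2$. Use $g$ to embed $X$ in $X_1\oplus(X_2\oplus Y_2)$. For this embedding, $X\cap X_1$ is finitely generated by (a). The map $g$ factors through $X/(X\cap X_1)\in\mathcal V_2$, where its kernel is finitely generated. This proves (b).

Let $\mathcal V$ be the full subcategory of quotients of such modules $X$ by finitely generated submodules. It is closed under finite direct sums, finitely generated submodules and cokernels. By (b), the intersection of two finitely generated submodules of an object of $\mathcal V$ is finitely generated. Applying this to graphs shows that $\mathcal V$ is closed under kernels.

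Thus $\mathcal C=\mathcal V^{\rm op}$ is abelian, and it is the join of the topologizing subcategories $\mathcal V_i^{\rm op}\simeq\mathcal C_i$. In particular, it is noetherian. ∎

For a family $(\mathcal W_p)$ of topologizing subcategories, write $\mathcal W_A=\bigvee_{p\in A}\mathcal W_p$, with $\mathcal W_\varnothing=0$. An *up-set* is an upward closed subset of a poset.

**Proposition 5.3.** *Let $P$ have ACC. There is a noetherian category $\mathcal C=\bigvee_{p\in P}\mathcal W_p$ with the following properties.*

1. *$\mathcal W_p\simeq\operatorname{mod}\Lambda_p$ for a principal right ideal domain $\Lambda_p$, and $\mathcal W_q\subseteq\mathcal W_p$ for $p\le q$.*
2. *$\mathcal W_A\cap\mathcal W_B=\mathcal W_{A\cap B}$ for all up-sets $A,B\subseteq P$.*
3. *The map $p\mapsto\overline{\Lambda_p}$ is an isomorphism $P\to\operatorname{ASpec}\mathcal C$.*

*Proof.* By ACC, we can well-order $P$ so that every initial segment is an up-set. We construct categories for these segments recursively. We regard the embeddings as inclusions and take unions at limit stages.

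Suppose $\mathcal C'$ has been constructed for a segment $P'$, and let $x$ be the next element. Put $\mathcal W_{>x}=\bigvee_{q>x}\mathcal W_q$. Apply Corollary 4.6 to $\mathcal W_{>x}$ to obtain $\mathcal W_x=\operatorname{mod}\Lambda_x$. Then amalgamate $\mathcal W_x$ and $\mathcal C'$ along $\mathcal W_{>x}$. Property (1) is clear.

For (2), write $A'=A\cap P'$ and $B'=B\cap P'$. Since $\mathcal W_x\cap\mathcal C'=\mathcal W_{>x}$, Lemma 5.1 gives $\mathcal W_A\cap\mathcal C'=\mathcal W_{A'}$. If $x\notin A\cap B$, property (2) now follows by induction. If $x\in A\cap B$, Lemma 5.1 gives
$$\mathcal W_A\cap\mathcal W_B=\mathcal W_x\vee(\mathcal W_A\cap\mathcal W_{B'})=\mathcal W_x\vee\mathcal W_{A'\cap B'}=\mathcal W_{A\cap B}.$$
Property (2) passes to limit stages because membership in a join involves only finitely many indices.

For (3), the objects of $\mathcal W_x\cap\mathcal C'$ are torsion $\Lambda_x$-modules. So $\overline{\Lambda_x}$ is not an atom of $\mathcal C'$, and by Corollary 4.6 it is the only new atom. By induction and compressibility,
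$$V(\overline{\Lambda_x})=\operatorname{ASupp}\Lambda_x=\{\overline{\Lambda_q}:q\ge x\}.$$
This proves (3). ∎

*Proof of Corollary D.* ACC is necessary by [K15], and Proposition 5.3 gives the first converse. For a principal right ideal domain $\Lambda$, the atom $\overline\Lambda$ is the least atom. For the second converse, realize $P$ without its least element by Proposition 5.3, and then apply Corollary 4.6. ∎

## 6. Constructing a generator

**Proposition 6.1.** *Let $F$ be a finite poset, and let $\mathcal C=\bigvee_{p\in F}\mathcal W_p$ be a noetherian category. Suppose that*

- *each category $\mathcal W_p$ has a projective generator;*
- *$\mathcal W_q\subseteq\mathcal W_p$ for $p\le q$;*
- *$\mathcal W_A\cap\mathcal W_B=\mathcal W_{A\cap B}$ for all up-sets $A,B\subseteq F$.*

*Then $\mathcal C$ has a generator.*

*Proof.* Working downwards in $F$, choose a projective generator $G_p$ of $\mathcal W_p$ with an epimorphism $G_p\to\varprojlim_{q>p}G_q$. This is possible because the limit lies in $\mathcal W_p$. We obtain a diagram $(G_p)_{p\in F}$, and we put
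$$U=\varprojlim_{p\in F}G_p.$$
If $p$ is minimal in an up-set $A$, then $\varprojlim_AG\to\varprojlim_{A\setminus\{p\}}G$ is a pullback of the chosen epimorphism. Hence every projection $U\to G_q$ is epic. We show that $U$ is a generator.

By Lemma 3.2, regard $\mathcal C$ as a topologizing category of right modules over an algebra $S$. A *system* is a family $I=(I_p)_{p\in F}$ of right ideals such that $S/I_p\in\mathcal W_p$, and $I_p\subseteq I_q$ for $p\le q$. Put $I_A=\bigcap_{p\in A}I_p$.

*Step 1. If $S/J\in\mathcal W_A$, then every system $I$ contains a system $I'$ with $I'_A\subseteq J$.*

Write $S/J$ as a subquotient of $\bigoplus_{p\in A}M_p$ with $M_p\in\mathcal W_p$, and lift its generator. The annihilators $J_p$ of the components of the lift satisfy $\bigcap_pJ_p\subseteq J$. Take $I'_p=I_p\cap\bigcap_{q\in A,\,q\ge p}J_q$.

*Step 2 (a Chinese remainder property). For every up-set $A$ and system $I$, there is a system $I'\subseteq I$ such that the image of*
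$$\varprojlim_{p\in A}S/I'_p\longrightarrow\varprojlim_{p\in A}S/I_p$$
*lies in the diagonal submodule $S/I_A$.*

We induct on $|A|$; the empty case is trivial. Let $p$ be minimal in $A$, and put $A'=A\setminus\{p\}$ and $B=\{q:q>p\}$. Then
$$S/(I_p+I_{A'})\in\mathcal W_p\cap\mathcal W_{A'}=\mathcal W_B.$$
By Step 1, choose $I''\subseteq I$ with $I''_B\subseteq I_p+I_{A'}$. Choose $I'\subseteq I''$ by applying the induction hypothesis to $(A',I'')$.

Let $(s_q)_{q\in A}$ be compatible modulo $I'$. There is $s\in S$ with $s-s_q\in I''_q$ for all $q\in A'$. Then $s-s_p\in I''_B$, so $s-s_p=a+b$ with $a\in I_p$ and $b\in I_{A'}$. The element $s-b$ is congruent to $s_q$ modulo $I_q$ for every $q\in A$.

*Step 3. Let $S/\mathfrak m\in\mathcal C$ be simple, and let $q$ be maximal with $S/\mathfrak m\in\mathcal W_q$. For every up-set $A\ni q$ and every system $I$ with $I_q\subseteq\mathfrak m$, there is a morphism of diagrams $(G_p\to S/I_p)_{p\in A}$ such that $G_q\to S/\mathfrak m$ is nonzero.*

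A simple object of a join lies in one of its terms. So $q$ exists, and $I_B\not\subseteq\mathfrak m$ for $B=\{r:r>q\}$.

First let $A=\{q\}\cup B$. Since $G_q$ generates $\mathcal W_q$, there is a morphism $G_q\to I_B/I_q$ with nonzero composite to $S/\mathfrak m$. Take all other components to be zero.

For larger $A$, choose a minimal element $p\in A$ with $p\not\ge q$, and put $B'=\{r:r>p\}$. Choose $I'$ by Step 2 for $(B',I)$. By induction, there is a suitable morphism of diagrams on $A\setminus\{p\}$ for the system $I'$. Reduce it modulo $I$. The composite
$$G_p\to\varprojlim_{r\in B'}G_r\to\varprojlim_{r\in B'}S/I_r$$
then lands in $S/I_{B'}$. It lifts to $S/I_p$ because $G_p$ is projective in $\mathcal W_p$. This extends the morphism to $A$.

*Step 4.* Let $S/J\in\mathcal C$, and let $\mathfrak m\supseteq J$ be a maximal right ideal. Take $q$ as in Step 3. By Step 1, choose a system $I$ with $I_F\subseteq J$ and $I_q\subseteq\mathfrak m$. Choose $I'$ by Step 2 for $(F,I)$.

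Apply Step 3 to $(F,I')$ and take limits. This gives a morphism $U\to S/I_F\to S/J$. Its composite to $S/\mathfrak m$ equals $U\twoheadrightarrow G_q\to S/\mathfrak m$, which is nonzero.

So the sum of the images of all morphisms $U\to S/J$ lies in no maximal submodule, and hence equals $S/J$. Every object of $\mathcal C$ is a finite sum of cyclic submodules. Therefore $U$ is a generator. ∎

*Proof of Theorem B.* Noetherian objects have Krull dimension, so (1) implies (2). Theorem A shows that (2) implies (3).

Assume (3). Take $\mathcal C$ from Proposition 5.3, and take $F$ and $\rho$ from (M). For an up-set $A$ of $F$, the set $\rho^{-1}(A)$ is the up-set of $P$ generated by $A$. Hence $\mathcal W_A=\mathcal W_{\rho^{-1}(A)}$, and in particular $\mathcal C=\mathcal W_F$. Since $\rho^{-1}$ preserves intersections, the family $(\mathcal W_p)_{p\in F}$ satisfies the hypotheses of Proposition 6.1.

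Thus $\operatorname{Ind}\mathcal C$ has a noetherian generator. Its atom spectrum is $P$, and its atoms are represented by the compressible objects $\Lambda_p$. ∎
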